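\documentclass[11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\smid}{\mathbin{;}}
\newcommand{\onot}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hyp}{\llbracket\phi(x\smid\bar v)\rrbracket^T}

\begin{document}

\title{A short proof for learning MSO-definable hypotheses on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grienenberger and Ritzert showed that, once a labeled tree $T$ has been indexed
in linear time, an MSO-definable hypothesis consistent with a training set $S$
can be found in time $\onot(|S|\log|T|)$. We give a short proof of this theorem.
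We put costs on the transitions of a tree automaton so that the cost of a
cheapest accepting run spells out the parameters of a best hypothesis. An example
changes the costs at one node only, and a direct contraction argument keeps the
minimum up to date. The only substantial result we quote is the translation of
MSO into tree automata. The same algorithm minimizes the training error when no
consistent hypothesis exists, and it works online in time $\onot(\log|T|)$ per
example.
\end{abstract}

\section{Introduction}

This paper is about learning sets of nodes in a large labeled tree $T$, in the
logical framework of Grohe and Tur\'an~\cite{GT04}. The learner receives a
training set $S$ of nodes, each classified as positive or negative. It has to
explain these examples by a formula $\phi(x\smid y_1,\dots,y_\ell)$ of monadic
second-order logic (MSO) together with nodes $v_1,\dots,v_\ell$, the
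\emph{parameters}. This hypothesis classifies a node $u$ as positive if
$T\models\phi(u\smid\bar v)$. It is \emph{consistent} if it agrees with every
example.

\begin{example}
In the tree of a long document, a reader marks some elements as belonging to a
certain chapter and others as lying outside it. The formula
$R_{\mathrm{chapter}}(y)\land y\le x$, where $\le$ is the ancestor relation,
explains the marks, provided that the right node is chosen for~$y$.
\end{example}

The quantifier rank and the number of parameters are bounded, so there are only
constantly many formulas to try. The difficulty lies in finding the parameters,
which may be far away from all examples. Without preparation this cannot be done
in sublinear time, even on strings~\cite{GLR17}. The learner is therefore allowed
to build an index of $T$ before it sees~$S$.

\subsection{Our Results}

We give a new proof of the main theorem of Grienenberger and Ritzert.

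\begin{theorem}[\cite{GR19}]\label{thm:main}
On trees, MSO-definable hypotheses can be learned consistently in time
$\onot(|S|\log|T|)$, after an indexing phase that takes time $\onot(|T|)$ and
does not depend on~$S$.
\end{theorem}

Our proof turns the search for parameters into the computation of a single
minimum. Number the nodes, and let $\err_S(\bar v)$ count the examples that are
misclassified under the parameters $\bar v$. The lexicographically least vector
\[
  (\err_S(\bar v),\,v_1,\dots,v_\ell)
\]
contains everything the learner needs. We write it as the minimum of a sum with
one term for each node, in such a way that an example affects only one term
(Lemma~\ref{lem:value}). Such a minimum can be maintained in logarithmic time,
because a quarter of the edges of the tree can be contracted without changing it
(Lemma~\ref{lem:contract}). These two lemmas are the whole proof.

The proof covers model learning and parameter learning, on binary and on unranked
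trees, in the access model of~\cite{GR19}. It also gives two improvements over
that paper. The hypothesis has minimum training error on \emph{every} training
set, which deals with the faulty examples raised as a question there. Moreover,
online learning takes time $\onot(\log|T|)$ per example instead of
$\onot(\log^2|T|)$.

\subsection{Related work}

Grohe, L\"oding and Ritzert~\cite{GLR17} introduced indexing for this learning
problem and solved the case of strings with Simon's factorization
forests~\cite{Simon90}. They also remark that their algorithms extend to
minimizing the training error. The proof in~\cite{GR19} lifts their method to
trees. It cuts the tree into heavy paths, simulates a tree automaton by a string
automaton, passes to the power set of the transition monoid, and builds a
factorization forest for each path. One algorithm then updates these forests and
another traces the parameters through them. None of these steps occurs here. For
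learning on graphs of bounded clique-width, without an index, see~\cite{BGR25}.

The time bounds of Theorem~\ref{thm:main} also follow from work on enumerating
the answers to an MSO query under updates: insert the examples as labels and ask
for the first consistent tuple. The closest such result is by Amarilli, Bourhis
and Mengel~\cite{ABM18}, who also maintain semiring aggregates of the answers.
They compute a balanced tree decomposition~\cite{BH98}, translate the query to
its tree encoding, compile a circuit, and maintain an enumeration index for the
circuit. Kleest-Mei{\ss}ner, Marasus and Niewerth~\cite{KMN25} instead represent
the tree by a balanced forest algebra formula and enumerate answers from that.
These results do much more than a learner needs. Our proof shares with them the
principle of recomputing constant-size summaries on logarithmically many levels.
However, it needs no balancing theorem, no translation of the query or the
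automaton to another representation of the tree, and no procedure for extracting
an answer.

Both of our ingredients are classical in kind. Lemma~\ref{lem:contract} is a form
of the tree contraction of Miller and Reif~\cite{MR85}. Contraction has been used
to maintain the values of expressions~\cite{CT95,Fre97}, marginals in graphical
models~\cite{DGKP96,AIMS08}, and membership in regular tree
languages~\cite{ABJP25}. We claim no novelty for the statement of the lemma, and
we prove it directly. Optimizing over MSO-definable sets by running an automaton
with weights goes back to~\cite{ALS91,CM93}, and lexicographic weights are a
standard way to single out one solution. Our contribution is the reduction of
learning to one such minimum, and the short proof that results.

\section{Preliminaries}

A tree $T$ has a node set $V$, edge relations $E_1,E_2$, and a label $\lambda(u)$
from a fixed finite alphabet $\Sigma$ at each node $u$. The labels are visible to
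formulas as unary relations. In a binary tree, $E_1$ and $E_2$ lead to the first
and second child. In an unranked tree they lead to the first child and the next
sibling. Formulas may also use the ancestor relation and the sibling order, both
of which are MSO-definable from $E_1$ and $E_2$.

In either case $(V,E_1,E_2)$ is a binary tree in which children may be missing.
From now on the words \emph{child}, \emph{parent} and \emph{depth} refer to this
binary tree, so unranked trees need no separate treatment. We put $n=|T|=|V|$ and
$[\ell]=\{1,\dots,\ell\}$.

A deterministic bottom-up tree automaton over an alphabet $\Gamma$ consists of a
finite set $Q$ of states, a state $q_0$, a set $F\subseteq Q$, and a function
$\delta\colon\Gamma\times Q\times Q\to Q$. A \emph{run} on a $\Gamma$-labeled
tree is a map $\rho\colon V\to Q$ with $\rho(u)=\delta(a,\rho(u_1),\rho(u_2))$
for every node $u$ with label $a$ and children $u_1,u_2$. For a missing child we
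read $\rho(u_i)$ as $q_0$. The run is \emph{accepting} if it maps the root
into~$F$.

An \emph{annotation} of $T$ assigns a pair
$(c_u,Y_u)\in\{+,-\}\times2^{[\ell]}$ to every node $u$. We regard it as an
extension of the label of $u$ to $(\lambda(u),c_u,Y_u)$.

\begin{theorem}[Thatcher and Wright~\cite{TW68}, Doner~\cite{Don70}]
\label{thm:automaton}
From an MSO formula $\psi(X,y_1,\dots,y_\ell)$ one can compute a deterministic
bottom-up tree automaton that accepts an annotated tree $T$ if and only if each
$i\in[\ell]$ belongs to $Y_u$ for exactly one node $u=v_i$, and
$T\models\psi(\{u\mid c_u=+\},v_1,\dots,v_\ell)$.
\end{theorem}

\subsection{Learning Model}

A \emph{training set} is a set $S\subseteq V\times\{+,-\}$ of \emph{examples}.
For a formula $\phi(x\smid\bar y)$ and a tuple $\bar v\in V^\ell$, the hypothesis
$H=\hyp$ maps $u$ to $+$ if $T\models\phi(u\smid\bar v)$ and to $-$ otherwise.
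Its \emph{training error} is the number of $(u,c)\in S$ with $H(u)\ne c$. When
$\phi$ is fixed, we denote this number by $\err_S(\bar v)$. Thus a hypothesis is
consistent exactly if its training error is~$0$.

Let $\mso[q,\ell+1]$ be the class of formulas $\phi(x\smid y_1,\dots,y_\ell)$ of
quantifier rank at most $q$. It contains finitely many formulas up to
equivalence. In \emph{parameter learning} a formula $\phi$ is prescribed and only
$\bar v$ is sought. In \emph{model learning} the learner also chooses
$\phi\in\mso[q,\ell+1]$. As in~\cite{GR19}, we treat $\Sigma$, $q$, $\ell$ and
$\phi$ as constants. When stating time bounds we assume $n\ge2$ and
$S\ne\emptyset$, the other cases being trivial.

\subsection{Access Model}

The indexing phase traverses $T$ and attaches a pointer structure to its nodes.
The learning phase has only \emph{local access}: it starts at the nodes occurring
in $S$ and follows pointers. As in~\cite{GR19}, it may update the records that it
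reaches. We use the uniform cost measure. All our numbers have $\onot(\log n)$
bits, and the learning phase only adds and compares them.

\section{Monadic Second-Order Logic}

We prove the following two statements. They contain Theorems 4.1 and 4.2
of~\cite{GR19}, which are the case of training error $0$, and hence
Theorem~\ref{thm:main}.

\begin{theorem}[Model learning]\label{thm:model}
Fix $q,\ell\in\NN$. After indexing $T$ in time $\onot(|T|)$, one can find for any
training set $S$, in time $\onot(|S|\log|T|)$, a formula $\phi\in\mso[q,\ell+1]$
and a tuple $\bar v\in V^\ell$ such that $\hyp$ has minimum training error among
all such hypotheses.
\end{theorem}

\begin{theorem}[Parameter learning]\label{thm:parameter}
Fix an MSO formula $\phi(x\smid y_1,\dots,y_\ell)$. After indexing $T$ in time
$\onot(|T|)$, one can find for any training set $S$, in time
$\onot(|S|\log|T|)$, a tuple $\bar v\in V^\ell$ that minimizes $\err_S(\bar v)$,
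together with this minimum.
\end{theorem}

Theorem~\ref{thm:model} follows by applying Theorem~\ref{thm:parameter} to one
formula from each equivalence class of $\mso[q,\ell+1]$ and returning the result
with the smallest error. It remains to prove Theorem~\ref{thm:parameter}.

\subsection{Contracting trees}

A \emph{cost} is a vector in $\NN^{1+\ell}$ or the symbol $\infty$. Vectors are
added componentwise and ordered lexicographically. The cost $\infty$ is the
largest one, it absorbs every summand, and $\min\emptyset=\infty$. Since $a\le b$
implies $a+c\le b+c$, all finite sets $A,B$ of costs satisfy
\begin{equation}\label{eq:independent}
  \min A+\min B=\min\{a+b\mid a\in A,\ b\in B\}.
\end{equation}

Fix a finite set $Q$ of states. A \emph{cost tree} $K$ is a rooted tree with at
most two children per node, in which each node $u$ carries a \emph{table} $f_u$.
The table lists a cost for every choice of states for $u$ and its children. We
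write $f_u(\rho)$ for the entry selected by a map $\rho\colon V(K)\to Q$, and
define
\[
  \val(K)=\min_{\rho\colon V(K)\to Q}\ \sum_{u\in V(K)}f_u(\rho).
\]

\begin{lemma}\label{lem:contract}
For a cost tree $K$ with $n$ nodes, one can build in time $\onot(n)$ a pointer
structure that stores $\val(K)$ and can be updated in time $\onot(\log n)$
whenever one table is replaced.
\end{lemma}

\begin{proof}
Suppose that $K$ has $m\ge1$ edges. At most $m/2$ nodes have two children, so at
least $m/2$ of the $m$ non-root nodes have at most one child. Divide these nodes
according to the parity of their depth, and let $D$ be the larger class. Then
$|D|\ge m/4$, and no two nodes of $D$ are adjacent.

Merge each $u\in D$ into its parent. Among the children of that parent, $u$ is
replaced by its only child or by nothing. The resulting tree $K'$ on
$V(K)\setminus D$ therefore has at most two children per node, and it has at most
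$3m/4$ edges.

For a node $p$ of $K'$, let $D_p$ be the set of its children in $K$ that belong
to $D$. The sum $f_p+\sum_{u\in D_p}f_u$ depends only on the states of $p$, of
its children in $K'$, and of the nodes in $D_p$. So we obtain a table for $p$ in
$K'$ by setting
\[
  f'_p=\min_{\text{states of the nodes in }D_p}\Bigl(f_p+\sum_{u\in D_p}f_u\Bigr).
\]
The sets $\{p\}\cup D_p$ partition $V(K)$, and for different $p$ we minimize over
the states of disjoint sets of nodes. By~\eqref{eq:independent} it follows that
$\val(K')=\val(K)$. Each table of $K'$ is computed in constant time from at most
three tables of $K$, and each table of $K$ is used for exactly one table of $K'$.
We record these dependencies as pointers in both directions.

Repeat this step until a single node remains. The least entry of its table is
$\val(K)$. The number of edges shrinks by a factor of at least $4/3$ each time,
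so we get $\onot(\log n)$ trees, of total size $\onot(n)$, each built in linear
time from the previous one. The sets $D$ do not depend on the tables. Hence, when
a table of $K$ is replaced, it suffices to follow the pointers and recompute one
table in each of these trees.
\end{proof}

\subsection{Constructing the tables for MSO learning}

Let $(Q,q_0,F,\delta)$ be the automaton that Theorem~\ref{thm:automaton} provides
for
\[
  \psi(X,\bar y)=\forall x\,\bigl(X(x)\leftrightarrow\phi(x\smid\bar y)\bigr).
\]
It accepts exactly one annotation of $T$ for each $\bar v\in V^\ell$, namely
\begin{equation}\label{eq:annotation}
  c_u=\hyp(u),\qquad Y_u=\{i\mid v_i=u\},
\end{equation}
and it accepts no others.

Identify the nodes of $T$ with the numbers $1,\dots,n$, in any order. The
\emph{price} of annotating $u$ with $(c,Y)$ is the vector
$w_u(c,Y)=(e,z_1,\dots,z_\ell)$, where
\[
  e=\begin{cases}
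      1&\text{if }(u,c')\in S\text{ for some }c'\ne c,\\
      0&\text{otherwise,}
    \end{cases}
  \qquad
  z_i=\begin{cases}
      u&\text{if }i\in Y,\\
      0&\text{otherwise.}
    \end{cases}
\]
We turn $T$ into a cost tree $K_S$ by giving each node $u$, with children
$u_1,u_2$, the table
\[
  f_u(\rho)=\min\bigl\{w_u(c,Y)\bigm|
     \delta\bigl((\lambda(u),c,Y),\rho(u_1),\rho(u_2)\bigr)=\rho(u)\bigr\}.
\]
As before, a missing child has the state $q_0$. At the root $r$ we additionally
set $f_r(\rho)=\infty$ whenever $\rho(r)\notin F$.

\begin{lemma}\label{lem:value}
We have
$\val(K_S)=\min\bigl\{(\err_S(\bar v),v_1,\dots,v_\ell)\bigm|\bar v\in V^\ell\bigr\}$.
\end{lemma}

\begin{proof}
Fix $\rho\colon V\to Q$. By~\eqref{eq:independent}, the sum $\sum_uf_u(\rho)$ is
the least total price of an annotation on which $\rho$ is an accepting run, or
$\infty$ if there is none. Minimizing over $\rho$ shows that $\val(K_S)$ is the
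least total price of an accepted annotation. The accepted annotations are those
in~\eqref{eq:annotation}. In the one belonging to $\bar v$, each misclassified
example contributes $1$ to the first coordinate, and only the node $v_i$
contributes to the coordinate $z_i$. Its total price is therefore
$(\err_S(\bar v),v_1,\dots,v_\ell)$.
\end{proof}

\subsection{Algorithms}\label{sec:algorithms}

\paragraph*{The indexing algorithm}
Number the nodes, compute the tables of $K_\emptyset$, and build the structure of
Lemma~\ref{lem:contract}. Next to the value, store a balanced search tree that
leads from the numbers $1,\dots,n$ to the corresponding nodes. All of this takes
time $\onot(n)$.

\paragraph*{The learning algorithm}
The table $f_u$ depends on $S$ only through the examples at $u$. For each
$(u,c)\in S$, record the example at $u$, recompute $f_u$ in constant time, and
update the structure. The last update ends at the value
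$\val(K_S)=(e,v_1,\dots,v_\ell)$. Return $e$ and the nodes numbered
$v_1,\dots,v_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:parameter}]
By Lemma~\ref{lem:value}, the returned tuple $\bar v$ has minimum training error,
and this error is $e$. The $|S|$ updates and the $\ell$ look-ups in the search
tree take time $\onot(\log n)$ each and use only local access. Every finite table
entry is a sum of at most $n$ prices, so all numbers are at most~$n^2$.
\end{proof}

\section{Online learning of MSO formulas}

The learning algorithm already processes the examples one at a time. This gives
the online result of~\cite[Theorem 5.1]{GR19} with one logarithmic factor less.

\begin{theorem}
Fix $q,\ell\in\NN$. After indexing $T$ in time $\onot(|T|)$, one can maintain a
hypothesis of minimum training error among those with a formula in
$\mso[q,\ell+1]$, spending time $\onot(\log|T|)$ whenever an example is added, an
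example is removed, or a node is relabeled.
\end{theorem}

\begin{proof}
Keep the index of Section~\ref{sec:algorithms} for each of the finitely many
formulas. An operation at a node $u$ changes only the table $f_u$ in each index.
Update the values by Lemma~\ref{lem:contract}, and read the hypothesis off a
value with the smallest first coordinate.
\end{proof}

In particular, removing the examples again restores the original index in time
$\onot(|S|\log|T|)$, so one index serves any number of training sets.

\section{Conclusion}

We have reproved the theorem of Grienenberger and Ritzert by letting the cost of
an automaton run carry both the training error and the parameters. What remains
of the learning problem is to maintain one minimum, and a counting argument on
binary trees suffices for that. As in the earlier proofs, the hidden constants
depend on the size of the automaton, which can be non-elementary in the formula.

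On strings, the learning time can be made independent of the background
structure~\cite{GLR17}. Our index does not achieve this, because each example is
propagated through all levels of the contraction. It would be interesting to have
an equally short argument that avoids the factor $\log|T|$ when the index allows
random access.

\end{document}
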